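\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Zeros and small values of error terms]{Zeros and small values of three classical error terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the error terms in the divisor problem, the circle problem and the mean square of the Riemann zeta function change sign at most $O(T\exp(-(\log T)^{1-\eps}))$ times up to $T$. This follows from a bound for the measure of their small values which is uniform down to a negative power of $T$. The distribution results of Heath-Brown, Lau and Lamzouri save only a power of $\log\log T$ for this measure. The proof uses a bounded number of moments of the Vorono\"i series. Its main ingredient is an induction on scales, which produces non-negative polynomials of bounded degree that have exponentially small mean and detect the intervals on which the series is concentrated.
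\end{abstract}

\subjclass[2020]{Primary 11N37; Secondary 11M06, 11P21}

\maketitle

\section{Introduction}

Let $d(n)$ be the number of divisors of $n$, let $r(n)$ count its representations as a sum of two squares, and let $\gamma$ be Euler's constant. This paper concerns the error terms
$$
\Delta(x):=\sum_{n\leq x}d(n)-x\log x-(2\gamma-1)x,\qquad P(x):=\sum_{n\leq x}r(n)-\pi x,
$$
and
$$
E(x):=\int_0^x\left|\zeta\left(\tfrac12+it\right)\right|^2dt-x\log\frac{x}{2\pi}-(2\gamma-1)x.
$$
Each of them oscillates and is typically of size $x^{1/4}$. We ask how often they can pass through zero.

In 1955 Tong \cite{To} showed that $\Delta$ changes sign in every interval $[x,x+C\sqrt x]$, for a suitable constant $C$. The same holds for $P$ and $E$, and Heath-Brown and Tsang \cite{HBT} proved that the length $\sqrt x$ is optimal up to a power of $\log x$. Thus there are $\gg\sqrt T$ sign changes up to $T$. Ivi\'c and te Riele \cite{IR} studied the zeros $t_1\leq t_2\leq\cdots$ of $E(t)-\pi$, the constant $\pi$ being the mean value of $E$. They proved that $t_{n+1}-t_n\ll t_n^{1/2}$ and found $42010$ zeros below $T=5\cdot10^5$. For comparison, $T/\log T$ is about $38100$ at this height. We refer to \cite[Section 2.2]{Zh} for further results, and for the relation with Tsang's problem on intervals where $\Delta$ is small.

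An upper bound for the number of zeros requires one to show that small values are rare. In 1992 Heath-Brown \cite{HB} proved that $x^{-1/4}F(x)$ has a limiting distribution with a density, for each $F\in\{\Delta,P,E\}$. Lau \cite{Lau} and Lamzouri \cite{Lam} obtained rates of convergence, which are negative powers of $\log\log T$. These results imply that $\Delta$ and $P$ change sign $O(T/(\log\log T)^c)$ times up to $T$. For $E$, which may vanish many times in a unit interval, they do not even give the bound $O(T)$. Our main result saves much more than any power of $\log T$.

\begin{thm}\label{Thm:Zeros}
Fix $\eps>0$ and $b\in\R$. The number of sign changes of $\Delta$ and of $P$ in $[1,T]$, and the number of zeros of $E(t)-b$ in $[1,T]$, are all
$$
\ll T\exp\left(-(\log T)^{1-\eps}\right).
$$
In particular $t_n\gg n\exp\left((\log n)^{1-\eps}\right)$.
\end{thm}

So the frequency of zeros seen in the computations of \cite{IR} does not persist. A comparison with a random walk suggests that the true number of sign changes is $T^{3/4+o(1)}$. We do not reach this, and our bound falls just short of a power saving.

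Theorem \ref{Thm:Zeros} follows from a uniform estimate for small values.

\begin{thm}\label{Thm:Small}
Fix $\eps>0$ and let $F\in\{\Delta,P,E\}$. Uniformly for $y\in\R$ and $1\leq L\leq\log T$ we have
$$
\meas\left\{x\in[T,2T]:\left|x^{-1/4}F(x)-y\right|\leq e^{-L}\right\}\ll T\exp\left(-L^{1-\eps}\right).
$$
\end{thm}

This is strong enough to determine the geometric means of $|\Delta|$ and $|P|$.

\begin{cor}\label{Cor:Log}
Let $F\in\{\Delta,P\}$, and let $\varphi_F$ be the limiting density of $x^{-1/4}F(x)$. Then
$$
\frac1T\int_1^T\log|F(x)|\,dx=\frac{\log T-1}{4}+\int_\R\varphi_F(y)\log|y|\,dy+o(1).
$$
\end{cor}

We now describe the method. By Vorono\"i's formula, $x^{-1/4}F(x)$ is close to a trigonometric polynomial in $\sqrt x$ whose frequencies are multiples of the $\sqrt n$. The known lower bounds for $|\pm\sqrt{n_1}\pm\cdots\pm\sqrt{n_k}|$ allow one to compute its moments only up to order about $\log\log T$. Such moments cannot show directly that an event has probability as small as $\exp(-(\log T)^{1-\eps})$.

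We look instead at the oscillation of the polynomial on short intervals. A fourth moment shows that, on most intervals, a fixed proportion of the points stay away from any given level. The exceptional intervals are very rare, because the relevant local averages have small variance. Repeating this on many scales gives Theorem \ref{Thm:Small} with $L^{1/2}$ in place of $L^{1-\eps}$. The key observation is that the failure of this whole argument on an interval is again detected by a non-negative polynomial of bounded degree and very small mean. The improved statement can therefore be used as the basic step, and the exponent becomes successively $1/2,2/3,3/4,\dots$.

The first step is in the spirit of Zygmund's uniqueness theorem for lacunary series \cite[Chapter V]{Zy}, of which Nazarov, Nishry and Sodin \cite{NNS} proved a quantitative analogue for Rademacher Fourier series. Polynomial majorants are a standard way of exploiting limited independence, see for example Bazzi \cite{Ba}. The random model that we use is due to Heath-Brown \cite{HB}.

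The argument needs very little about the coefficients. Let $A\geq1$, and let $a(n)$ be real numbers such that
\begin{equation}\label{Eq:Coefficients}
|a(n)|\leq A\,d(n)\quad(n\geq1),\qquad\sum_{M<n\leq2M}a(n)^2\geq\frac MA\quad(M\geq A).
\end{equation}
For a fixed real number $\beta$ put
$$
f_N(u):=\sum_{n\leq N}\frac{a(n)}{n^{3/4}}\cos\left(2\pi\sqrt n\,u+\beta\right).
$$

\begin{thm}\label{Thm:Main}
Assume \eqref{Eq:Coefficients} and let $\nu\geq1$ be an integer. There are constants $0<\vartheta<1/2$ and $c>0$, depending only on $\nu$ and $A$, with the following property. If $X$ is large and $N=X^\vartheta$, then uniformly for $y\in\R$ and $1\leq L\leq\log X$ we have
$$
\meas\left\{u\in[X,2X]:|f_N(u)-y|\leq e^{-L}\right\}\ll_{\nu,A}X\exp\left(-cL^{\nu/(\nu+1)}\right).
$$
\end{thm}

\section{Proof of Theorem \ref{Thm:Main}}

In this section $J$ is a large integer with $4^J\leq N$, and all constants may depend on $A$. We write $e(x)=e^{2\pi ix}$.

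\subsection{The random model and its increments}
Write each $n\leq N$ as $n=qm^2$ with $q$ squarefree. Let $\omega=(\omega_q)$ be a vector of independent random variables, uniform on $\R/\Z$ and indexed by the squarefree $q\leq N$. Define
$$
\Phi(u)=\Phi(u;\omega):=\sum_{n=qm^2\leq N}\frac{a(n)}{n^{3/4}}\cos\left(2\pi\sqrt n\,u+2\pi m\omega_q+\beta\right).
$$
The shift $\tau_s\omega:=(\omega_q+s\sqrt q)_q$ preserves the distribution of $\omega$, and
\begin{equation}\label{Eq:Orbit}
\Phi(u;\tau_s\omega)=\Phi(u+s;\omega),\qquad\Phi(u;\tau_s0)=f_N(u+s).
\end{equation}
If $Q$ is a function of $\omega$, we write $Q^{[s]}:=Q\circ\tau_s$.

By an \emph{increment of level $j$} we mean a random variable
$$
Y=2^{j/2}\left(\Phi(u)-\Phi(v)\right)\quad\text{with }u,v\in[0,2^{-j}].
$$
Putting $h=2^{-j}$, we can write
\begin{equation}\label{Eq:Increment}
Y=\re\sum_{n=qm^2\leq N}c_ne(m\omega_q),\qquad|c_n|^2\ll d(n)^2g(n),
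\end{equation}
where $g(n):=h^{-1}n^{-3/2}\min(1,h^2n)$. The mean values of $d(n)^2$ and $d(n)^4$ up to $x$ are $O(\log^3x)$ and $O(\log^{15}x)$. Hence, for $0\leq j\leq J$,
\begin{equation}\label{Eq:DivisorSums}
\sum_{n\geq1}d(n)^2g(n)\ll J^3,\qquad\sum_{n\geq1}d(n)^4g(n)\ll J^{15}.
\end{equation}

\begin{lem}\label{Lem:Increments}
Let $0\leq j\leq J$.
\begin{itemize}
\item[(i)] Every increment $Y$ of level $j$ satisfies $\ex Y=0$ and $\ex Y^2\ll J^3$.
\item[(ii)] If $p\geq3$ and $Y_1,\dots,Y_p$ are arbitrary shifts of increments of level $j$, then their joint cumulant is $O_p(2^{-j/2})$.
\item[(iii)] If $j$ is large enough and $Y=2^{j/2}(\Phi(2^{-j})-\Phi(0))$, then $\ex Y^2\gg1$ and $\ex Y^4\leq4(\ex Y^2)^2$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from orthogonality and \eqref{Eq:DivisorSums}.

For (ii), note that a shift does not change the $|c_n|$. Let $Y_{(q)}$ be the part of \eqref{Eq:Increment} belonging to a given $q$. Put $\delta=1/(2p)$, so that $d(n)\ll_pn^{\delta/4}$. Since $\min(1,x)\leq x^\alpha$ for $0\leq\alpha\leq1$, we have
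$$
|Y_{(q)}|\ll_ph^{-1/2}\sum_{m\geq1}(qm^2)^{-3/4+\delta/4}(hm\sqrt q)^{1/2-\delta}\ll_ph^{-\delta}q^{-1/2}
$$
and
$$
\ex Y_{(q)}^2\ll_ph^{-1}\sum_{m\geq1}(qm^2)^{-3/2+\delta/2}(h^2qm^2)^{1-\delta}\ll_ph^{1-2\delta}q^{-1/2-\delta/2}.
$$
As $p\geq3$, these give $\ex|Y_{(q)}|^p\ll_ph^{1/2}q^{-1-\delta/2}$. A joint cumulant of $p$ variables is bounded, up to a constant depending on $p$, by the product of their $L^p$ norms. Cumulants are also additive over independent vectors. Summing over $q$ proves (ii).

For (iii), we have
$$
\ex Y^2=\frac2h\sum_{n\leq N}\frac{a(n)^2}{n^{3/2}}\sin^2\left(\pi h\sqrt n\right).
$$
Take $M=1/(16h^2)$, so that $A\leq M$ and $2M\leq N$. For $M<n\leq2M$ the squared sine is at least $1/2$, and \eqref{Eq:Coefficients} gives $\ex Y^2\gg1$. Finally $\ex Y^4=3(\ex Y^2)^2+O(2^{-j/2})$ by (ii).
\end{proof}

Let $\Cl(j,k,B)$ be the set of finite real linear combinations of products of at most $k$ increments of level $j$, in which the absolute values of the coefficients sum to at most $B$. The empty product is allowed. For $j\leq j'$ define the local average
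$$
\A_{j,j'}Q:=2^{j-j'}\sum_{0\leq l<2^{j'-j}}Q^{[l2^{-j'}]}.
$$
It has the same mean as $Q$. Directly from the definitions, if $Q\in\Cl(j',k,B)$ then
\begin{equation}\label{Eq:Closure}
Q^2\in\Cl(j',2k,B^2)\quad\text{and}\quad\A_{j,j'}Q\in\Cl\big(j,k,2^{k(j'-j)/2}B\big).
\end{equation}
The next lemma shows that local averages are nearly constant.

\begin{lem}\label{Lem:Variance}
Let $0\leq j\leq j'\leq J$ and $Q\in\Cl(j',k,B)$. Then
$$
\var\left(\A_{j,j'}Q\right)\ll_kB^2J^{3k+6}\,2^{-(j'-j)/4}.
$$
\end{lem}

\begin{proof}
Put $h=2^{-j'}$ and $K=2^{j'-j}$, and define $g(n)$ with this value of $h$. We first show that any two increments $Y,Y'$ of level $j'$ satisfy
\begin{equation}\label{Eq:Covariance}
\frac1K\sum_{|l|<K}\left|\ex\big(Y^{[lh]}Y'\big)\right|\ll J^6K^{-1/4}.
\end{equation}
By \eqref{Eq:Increment} we have $\ex(Y^{[s]}Y')=\re\sum_{n\leq N}w_ne(s\sqrt n)$ with $w_n\ll d(n)^2g(n)$.

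Let $I\subset\R/\Z$ be an arc of length $1/K$. For an integer $t\geq1$, the sum of $g(n)$ over $t\leq\sqrt n<t+1$ is $\ll h/(1+ht)^2$. Since $hK\leq1$, the set of $x$ with $hx\in I\pmod1$ meets $O(1/(hK))$ of the intervals $[t,t+1)$ in each period of length $1/h$. Summing over the periods, we find that $\sum_{h\sqrt n\in I}g(n)\ll1/K$. By the Cauchy--Schwarz inequality and \eqref{Eq:DivisorSums},
$$
\sum_{h\sqrt n\in I}|w_n|\ll J^8K^{-1/2}.
$$
We now insert the Fej\'er weights $1-|l|/(2K)$ and write $\|\cdot\|$ for the distance to the nearest integer. This gives
$$
\sum_{|l|<K}\Big|\sum_nw_ne(lh\sqrt n)\Big|^2\ll\sum_{n,n'}\frac{K|w_nw_{n'}|}{1+K^2\|h\sqrt n-h\sqrt{n'}\|^2}\ll J^{11}K^{1/2}.
$$
Another application of the Cauchy--Schwarz inequality proves \eqref{Eq:Covariance}.

By Minkowski's inequality, it is enough to prove the lemma when $Q=Y_1\cdots Y_p$ with $1\leq p\leq k$. Shift invariance gives
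$$
\var\left(\A_{j,j'}Q\right)\leq\frac1K\sum_{|l|<K}\left|\cov\big(Q^{[lh]},Q\big)\right|.
$$
Expand the moments in cumulants. The covariance is then a sum, over the partitions of the $2p$ factors in which some block contains factors of both $Q^{[lh]}$ and $Q$, of the product of the cumulants of the blocks. By Lemma \ref{Lem:Increments}, partitions with a singleton contribute nothing, and every other block has cumulant $O_k(J^3)$. In each remaining partition, which has at most $k$ blocks, choose one mixed block. If it has two elements we apply \eqref{Eq:Covariance}. Otherwise its cumulant is $\ll_k2^{-j'/2}\leq K^{-1/2}$. The lemma follows.
\end{proof}

\subsection{Constructing the majorants}
For non-negative integers $j,\ell$, let $G(j,\ell)$ be the set of the $2^\ell$ multiples of $2^{-j-\ell}$ in $[0,2^{-j})$. We measure the concentration of $\Phi$ on this grid by
$$
\rho_{j,\ell}(\omega):=\max_{y\in\R}\ 2^{-\ell}\,\#\left\{u\in G(j,\ell):|\Phi(u;\omega)-y|\leq2^{-j/2-\ell/4}\right\}.
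$$
The tolerance is much smaller than the typical oscillation of $\Phi$ on $[0,2^{-j}]$, and much larger than its typical oscillation between neighbouring grid points.

\begin{pro}\label{Pro:Majorant}
For every integer $\nu\geq0$ there are positive constants $k,C,c,J_0$ with the following property. Suppose that
$$
J\geq J_0,\qquad j\geq0,\qquad\ell\geq(\log J)^{2\nu+2},\qquad j+\ell\leq J.
$$
Then there is a non-negative $Q\in\Cl(j,k,2^{C\ell})$ such that $\ex Q\leq2^{-\ell/40}$ and
$$
\rho_{j,\ell}(\omega)\leq\exp\left(-c\,\ell^{\nu/(\nu+1)}\right)\quad\text{for every $\omega$ with }Q(\omega)<1.
$$
\end{pro}

\begin{proof}
We use induction on $\nu$. Throughout we put
$$
G=G(j,\ell),\qquad\eta=2^{-j/2-\ell/4},\qquad j_0=j+\lfloor\ell/4\rfloor.
$$
Note that every fixed power of $J$ is $2^{o(\ell)}$ as $J\to\infty$.

\medskip
\noindent\emph{The case $\nu=0$.} Put $h=2^{-j_0-1}$ and $\sigma^2=\ex(\Phi(h)-\Phi(0))^2$, and let
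$$
Z_u:=\frac{\Phi(u+h)-\Phi(u)}{\sigma}.
$$
By Lemma \ref{Lem:Increments}(iii) we have $\sigma^2\gg h$ and $\ex Z_u^4\leq4$. Let $W$ be the average of $(1-Z_u^2/4)^2$ over $u\in G\cap[0,h)$. Then $W\in\Cl(j_0,4,O(1))$ and $\ex W\leq3/4$. Define
$$
R:=\A_{j,j_0}W,\qquad Q:=64(R-\ex R)^2.
$$
By \eqref{Eq:Closure} we have $Q\in\Cl(j,8,O(2^\ell))$. By Lemma \ref{Lem:Variance} we have $\ex Q\ll J^{18}2^{-\ell/16}$, which is at most $2^{-\ell/40}$ for large $J$.

Suppose that $Q(\omega)<1$, so that $R<7/8$, and fix $y$. Split $[0,2^{-j})$ into intervals of length $2h$. In each of them, pair every grid point $u$ of the left half with $u+h$. Then $R$ is the average of $(1-Z_u^2/4)^2$ over all the pairs. If $\Phi$ is within $\eta$ of $y$ at both points of a pair, then $|Z_u|\leq2\eta/\sigma\ll2^{-\ell/8}$, and so $(1-Z_u^2/4)^2\geq15/16$. This can happen for at most $14/15$ of the pairs. Hence $\rho_{j,\ell}(\omega)\leq29/30$, as required.

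\medskip
\noindent\emph{The step from $\nu$ to $\nu+1$.} Let $k\geq2$, $C$ and $c$ be the constants for $\nu$, and suppose that $\ell\geq(\log J)^{2\nu+4}$. Put
$$
\lambda=\left\lceil\ell^{(\nu+1)/(\nu+2)}\right\rceil,\qquad H=\left\lfloor\frac{\ell}{8\lambda}\right\rfloor,\qquad j_t=j_0+t\lambda\quad(0\leq t\leq H).
$$
Then $\lambda\geq(\log J)^{2\nu+2}$ and $j_H\leq j+3\ell/8$. For $0\leq t<H$, let $Q_t\in\Cl(j_t,k,2^{C\lambda})$ be given by the induction hypothesis for the pair $(j_t,\lambda)$. The corresponding tolerance satisfies
\begin{equation}\label{Eq:Tolerance}
\eta_t:=2^{-j_t/2-\lambda/4}\geq2^{-j_H/2}\geq2\eta.
\end{equation}
Let $W_t$ be the average of $4\eta_t^{-2}(\Phi(u)-\Phi(0))^2$ over $u\in G\cap[0,2^{-j_{t+1}})$. Since $\eta_t^{-2}=2^{j_{t+1}-\lambda/2}$, we have $W_t\in\Cl(j_{t+1},2,4)$, and Lemma \ref{Lem:Increments}(i) gives $\ex W_t\ll J^32^{-\lambda/2}$. Define
$$
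R:=\sum_{0\leq t<H}\left(\A_{j,j_t}Q_t+\A_{j,j_{t+1}}W_t\right),\qquad Q:=4^\lambda(R-\ex R)^2.
$$
As $H\leq J$ and $\lambda\geq(\log J)^2$, for large $J$ we have
\begin{equation}\label{Eq:MeanR}
0\leq\ex R\leq H\left(2^{-\lambda/40}+O\big(J^32^{-\lambda/2}\big)\right)\leq2^{-\lambda/50}.
\end{equation}
By \eqref{Eq:Closure}, $Q\in\Cl(j,2k,2^{C'\ell})$ for some constant $C'$. Moreover $j_t-j\geq\lfloor\ell/4\rfloor$ for all $t$, so Lemma \ref{Lem:Variance} yields
$$
\ex Q\ll4^\lambda H^22^{2C\lambda}J^{3k+6}\,2^{-\ell/16}.
$$
Since $\lambda=o(\ell)$, this is at most $2^{-\ell/40}$ for large $J$.

Now suppose that $Q(\omega)<1$. For $u\in G$, let $u_t$ be the largest multiple of $2^{-j_t}$ not exceeding $u$. Call $u$ \emph{good} if
$$
Q_t(\tau_{u_t}\omega)<1\quad\text{and}\quad|\Phi(u)-\Phi(u_{t+1})|\leq\eta_t/2\qquad\text{for all }0\leq t<H.
$$
The $Q_t$ are non-negative. So, by the definition of $R$ and \eqref{Eq:MeanR}, the proportion of points of $G$ which are not good is at most
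$$
R\leq\ex R+2^{-\lambda}\leq2^{1-\lambda/50}.
$$

Fix $y$, and let $u$ be a good point with $|\Phi(u)-y|\leq\eta$. By \eqref{Eq:Tolerance} we have $|\Phi(u_{t+1})-y|\leq\eta_t$ for every $t<H$. Also $u_{t+1}-u_t\in G(j_t,\lambda)$. We apply the induction hypothesis at the point $\tau_{u_t}\omega$. It shows that, once $u_t$ is known, at most a proportion $\exp(-c\lambda^{\nu/(\nu+1)})$ of the $2^\lambda$ possible values of $u_{t+1}$ can occur. Multiplying these proportions over $0\leq t<H$, we obtain
$$
\rho_{j,\ell}(\omega)\leq\exp\left(-cH\lambda^{\nu/(\nu+1)}\right)+2^{1-\lambda/50}.
$$
Both $\lambda$ and $H\lambda^{\nu/(\nu+1)}$ are $\gg\ell^{(\nu+1)/(\nu+2)}$, and the induction is complete.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Main}}
Let $k,C,c$ be as in Proposition \ref{Pro:Majorant}, and put
$$
\vartheta=\frac1{2(C+k+2^k)},\qquad J=\left\lfloor\min\left(L,\tfrac12\log N\right)\right\rfloor.
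$$
We may assume that $L$ is large. Then $J\gg_\nu L$, $4^J\leq N$ and $e^{-L}\leq2^{-J/4}$. Let $Q$ be given by the proposition with $j=0$ and $\ell=J$, and let $S$ be the set whose measure we wish to bound. By \eqref{Eq:Orbit}, for every real $s$ we have
$$
2^{-J}\,\#\{u\in G(0,J):s+u\in S\}\leq\rho_{0,J}(\tau_s0)\leq\exp\left(-cJ^{\nu/(\nu+1)}\right)+Q(\tau_s0).
$$
Integrating over $X-1\leq s\leq2X$ gives
\begin{equation}\label{Eq:Measure}
\meas S\leq2X\exp\left(-cJ^{\nu/(\nu+1)}\right)+\int_{X-1}^{2X}Q(\tau_s0)\,ds.
\end{equation}

The function $Q$ is a trigonometric polynomial in $\omega$, and the absolute values of its coefficients sum to $O(2^{CJ}N^k)=O(N^{C+k})$. At $\omega=\tau_s0$, each character occurring in $Q$ equals $e(\xi s)$, where $\xi$ is a sum of at most $k$ numbers $\pm\sqrt n$ with $n\leq N$. The $\sqrt q$ are linearly independent over $\mathbb Q$ by \cite{Be}, so $\xi=0$ only for the trivial character. Any other $\xi$ is a non-zero algebraic integer of degree at most $2^k$, all of whose conjugates have modulus at most $k\sqrt N$. Taking its norm shows that $|\xi|\gg_kN^{-2^k}$. Therefore
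$$
\int_{X-1}^{2X}Q(\tau_s0)\,ds=(X+1)\,\ex Q+O\big(N^{C+k+2^k}\big)\ll X2^{-J/40}+X^{1/2}.
$$
We insert this in \eqref{Eq:Measure}. Since $J\gg L$ and $L\leq\log X$, the theorem follows. \qed

\section{Application to the three error terms}

We use the classical truncated Vorono\"i formulae, for which see \cite[Chapters 3, 13 and 15]{Iv}. For $M\asymp x$ and any $\eps>0$ they read
\begin{equation}\label{Eq:Voronoi}
\Delta(x)=\frac{x^{1/4}}{\pi\sqrt2}\sum_{n\leq M}\frac{d(n)}{n^{3/4}}\cos\left(4\pi\sqrt{nx}-\frac\pi4\right)+O(x^\eps)
\end{equation}
and
$$
P(x)=-\frac{x^{1/4}}{\pi}\sum_{n\leq M}\frac{r(n)}{n^{3/4}}\cos\left(2\pi\sqrt{nx}+\frac\pi4\right)+O(x^\eps).
$$
The function $\Delta^*(x):=-\Delta(x)+2\Delta(2x)-\frac12\Delta(4x)$ satisfies \eqref{Eq:Voronoi} with $(-1)^nd(n)$ in place of $d(n)$. It is linked to $E$ by the following result.

\begin{lem}[Jutila \cite{Ju}; see also {\cite[Chapter 15]{Iv}}]\label{Lem:Jutila}
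We have
$$
\int_2^T\left(E(t)-2\pi\Delta^*\left(\frac t{2\pi}\right)\right)^2dt\ll T^{4/3}(\log T)^3.
$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{Thm:Small}]
We attach the following data to $F$:
$$
\begin{array}{c|cccc}
F&a(n)&\beta&\mu&\kappa\\ \hline
\Delta&d(n)&-\pi/4&2&1/(\pi\sqrt2)\\
P&r(n)&\pi/4&1&-1/\pi\\
E&(-1)^nd(n)&-\pi/4&\sqrt{2/\pi}&(2/\pi)^{1/4}
\end{array}
$$
Condition \eqref{Eq:Coefficients} holds in each case. For $P$ this follows from $r(n)\leq4d(n)$, $r(n)^2\geq r(n)$ and $\sum_{n\leq M}r(n)\sim\pi M$. By the formulae above and Lemma \ref{Lem:Jutila},
$$
\frac1T\int_T^{2T}\left|x^{-1/4}F(x)-\kappa f_T(\mu\sqrt x)\right|^2dx\ll T^{-1/7}.
$$

Choose $\nu$ with $\nu/(\nu+1)>1-\eps$. Put $X=\mu\sqrt T$ and $N=X^\vartheta$, with $\vartheta$ as in Theorem \ref{Thm:Main}. The frequency $\sqrt n$ is at distance $\gg n^{-1/2}$ from all the others. Hence the mean value theorem of Montgomery and Vaughan \cite{MV} gives
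$$
\frac1X\int_X^{2X}|f_T(u)-f_N(u)|^2du\ll\sum_{N<n\leq T}\frac{d(n)^2}{n^{3/2}}\left(1+\frac{\sqrt n}X\right)\ll N^{-1/3}.
$$
The substitution $u=\mu\sqrt x$ maps $[T,2T]$ into $[X,2X]$, with $dx/T\asymp du/X$. By Chebyshev's inequality we therefore have
$$
\left|x^{-1/4}F(x)-\kappa f_N(u)\right|\leq N^{-1/9}
$$
for all $x\in[T,2T]$ outside a set of measure $O(TN^{-1/9})$. Note that $N^{-1/9}\ll e^{-\vartheta L/18}$.

We may assume that $L$ is large. If $x$ is not exceptional and $|x^{-1/4}F(x)-y|\leq e^{-L}$, then $|f_N(u)-y/\kappa|\leq e^{-\vartheta L/20}$. We conclude by applying Theorem \ref{Thm:Main} with $\vartheta L/20$ in place of $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Zeros}]
It suffices to count in $(T,2T]$, where $T$ is a large integer. Call an interval $[n,n+1]\subset[T,2T]$ with $n\in\Z$ \emph{low} if $|F|\leq2T^{1/8}$ throughout it. Theorem \ref{Thm:Small}, with $y=0$ and $L=(\log T)/10$, shows that the number of low intervals is
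\begin{equation}\label{Eq:Low}
\ll T\exp\left(-(\log T)^{1-\eps/2}\right).
\end{equation}

If $F$ is $\Delta$ or $P$, then $F$ decreases between consecutive integers and varies by $O(T^{1/9})$ on $[n,n+1]$. So it has at most two sign changes in $(n,n+1]$, and none unless the interval is low. This proves the theorem for $\Delta$ and $P$.

Now let $F=E$. Its derivative is the restriction to the real line of
$$
D(z):=\zeta\left(\tfrac12+iz\right)\zeta\left(\tfrac12-iz\right)-\log\frac z{2\pi}-2\gamma.
$$
On the disc $|z-n-2i|\leq6$ this function is holomorphic and bounded by a fixed power of $n$. At the centre, the functional equation gives $|D(n+2i)|\asymp n^2$. By Jensen's formula, $D$ has $O(\log T)$ zeros in the concentric disc of radius $3$, which contains $[n,n+1]$. By Rolle's theorem, $E(t)-b$ has $O(\log T)$ zeros in $[n,n+1]$, counted with multiplicity.

Since $\int_T^{2T}|E'(t)|\,dt\ll T\log T$, the function $E$ varies by more than $T^{1/8}$ on only $O(T^{7/8}\log T)$ of the intervals. Any other interval containing a zero of $E(t)-b$ is low. The bound for the number of zeros now follows from \eqref{Eq:Low}. Taking $b=\pi$ and counting up to $t_n$ gives the last assertion.
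\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Log}]
We have $F'\leq-1$ between consecutive positive integers. Hence, for $L\geq\log T$,
$$
\meas\left\{x\in[T,2T]:|x^{-1/4}F(x)|\leq e^{-L}\right\}\ll T^{5/4}e^{-L}\leq Te^{-3L/4}.
$$
Together with Theorem \ref{Thm:Small}, this bounds the same measure by $O(Te^{-\sqrt L})$ for all $L\geq1$. Moreover, the mean square of $x^{-1/4}F(x)$ is bounded, by the Vorono\"i formulae and the mean value theorem used above. Thus $\log|x^{-1/4}F(x)|$ is uniformly integrable with respect to normalized Lebesgue measure on $[1,T]$. By Heath-Brown's theorem \cite{HB}, its mean converges to $\int_\R\varphi_F(y)\log|y|\,dy$. Adding the mean of $\frac14\log x$ gives the result.
\end{proof}

\end{document}
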